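\documentclass[reqno,11pt]{amsart}
\usepackage[text={500pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
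\renewcommand{\ge}{\geqslant}

\title[Resonant Dopants and the Exact Radius of Convergence]{Analyticity in the Permittivity for Photonic Doping: Resonant Dopants and the Exact Radius of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study TM scattering by an epsilon-near-zero (ENZ) body of permittivity $\de$ that contains dielectric dopants. Kohn and Venkatraman proved that the field is analytic in $\de$ near $0$ if the dopant is not resonant, and asked for a description that stays valid as a resonance is approached. We prove analyticity at every frequency, for every Lipschitz geometry. We also show that the Taylor series converges exactly up to the first $\de$ at which the scattering problem is ill-posed. This radius is locally uniform in the wavenumber $k$ except at ``dark'' frequencies, where the dopant has an eigenfunction of mean zero. It tends to zero at an explicit linear rate as such a frequency is approached, and we give a formula for the field that holds uniformly there. Over a band containing a dark frequency, the error of the photonic doping approximation for a passive material is of exact order $|\de|^2/(\im\de+|\de|^2)$. Finally, the radius tends to an explicit geometric constant as $k\to0$, and for most large $k$ it is asymptotic to $\mu_1/k^2$, where $\mu_1$ is the first positive Neumann eigenvalue of the ENZ region.
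\end{abstract}
\maketitle

\section{Introduction}

In the transverse magnetic setting, the magnetic field $(0,0,u)$ of a time-harmonic wave satisfies
\begin{equation}\label{e.intro}
-\nabla\cdot\Big(\frac1{\e}\nabla u\Big)-k^2u=f\quad\text{in }\RR^2,
\end{equation}
and the electric field is a rotated multiple of $\e^{-1}\nabla u$. Where the permittivity $\e$ is close to zero, $u$ is close to a constant. A dielectric rod $D$ placed inside an epsilon-near-zero (ENZ) body $\Omega$ changes this constant, and so changes the response of the whole body. This is the photonic doping effect of Liberal, Mahmoud, Li, Edwards and Engheta \cite{LMLEE}. It is strongest when $k^2$ is near a Dirichlet eigenvalue of $D$, that is, when the dopant is nearly resonant.

Kohn and Venkatraman \cite{KV} gave the effect a rigorous basis. They take $\e=\de\in\CC$ in $\Omega\setminus\overline D$ and $\e=1$ elsewhere, and assume that $k^2$ is \emph{not} a Dirichlet eigenvalue of $D$. Their main theorem says that the outgoing solution $u_\de$ is analytic for $|\de|<1/\Lambda$, where $\Lambda$ is the norm of an iteration map. That map involves the Dirichlet-to-Neumann operator of the dopant, which has a pole at each resonance. Three questions remain, of which the second is raised at the end of \cite{KV}.
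\begin{enumerate}
\item Is the nonresonance hypothesis needed?
\item Can the field be described for $\de$ in a neighborhood of $0$ that does not shrink as $k^2$ approaches an eigenvalue?
\item What is the true radius of convergence?
\end{enumerate}

Our main result, Theorem \ref{t.main}, answers the first and third questions. The hypothesis can be dropped, and the radius of convergence $\rho(k)$ is the modulus of the smallest $\de\ne0$ for which \eqref{e.intro} is ill-posed.

The answer to the second question depends on the resonance. For a connected ENZ region, call $k_*$ \emph{dark} if $D$ has a Dirichlet eigenfunction of mean zero with eigenvalue $k_*^2$. Every multiple eigenvalue gives a dark frequency, and a dopant with a mirror symmetry has infinitely many. If $k_*$ is not dark, the field is jointly analytic in $(\de,k)$ near $(0,k_*)$, whether or not $k_*$ is resonant. If $k_*$ is dark, then $\rho(k)$ tends to zero linearly as $k\to k_*$, although $\rho(k_*)>0$. So no uniform Taylor expansion exists in that case. Theorem \ref{t.unif} replaces it by a uniform formula in which the only singular factor is the inverse of a finite matrix.

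This has a physical consequence. At a fixed frequency, the ENZ limit approximates the field with error $O(|\de|)$. On a band that contains a dark frequency, and for passive materials, the error tends to zero uniformly if and only if $\im\de\gg|\de|^2$ (Corollary \ref{c.passive}). In particular, the approximation fails at order one somewhere in the band if the material is lossless, however small $\de$ is.

Theorem \ref{t.radius} completes the description of $\rho(k)$ with its low and high frequency asymptotics. Like \cite{KV}, we treat only the two-dimensional problem.

\subsection*{Related literature}
\begin{enumerate}
\item The closest work is \cite{KV}. Its last section separates the resonances at which all eigenfunctions have mean zero from the others, and for the latter computes formally the iterated limit $\de\to0$, then $k\to k_*$. The sequel \cite{KV2} proves analyticity in $\de$ of the eigenvalues of a closed ENZ cavity, again away from the Dirichlet spectrum of $D$.

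\item Analyticity at infinite contrast goes back to Bruno \cite{Bruno} for conductivity. Convergent series for high-contrast Bloch waves are constructed in \cite{FLS,LV}, and \cite{LV} bounds their radius from below by means of a quasistatic spectrum. Our low frequency argument uses a spectrum of the same kind. The special role of mean-zero eigenfunctions is well known in high-contrast spectral theory; see \cite{HL,Zhikov,CKS}.

\item Bound states in ENZ shells are discussed in the physics literature \cite{Sil,MA}. Perturbing a bound state typically produces a Fano resonance and a discontinuity in the pair (perturbation, frequency); see \cite{SV,CN} for slabs and waveguides. This is the mechanism at work at our dark frequencies. Reduction to a finite matrix is also a standard device. It is used in \cite{LS,ALLSU} for high-contrast acoustic resonators near their Neumann eigenvalues.

\item Two of our tools come from other subjects. The use of Levinson's $\log\log$ theorem in non-selfadjoint spectral theory is classical \cite{LM}. The weak $L^1$ bound for sandwiched resolvents is taken from \cite{AENSS}. That Helmholtz estimates can hold for most frequencies regardless of trapping is the theme of \cite{LSW}.
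\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{s.results} formulates the problem, states the results and outlines the proofs. Section \ref{s.tools} collects four lemmas on operator pencils. Section \ref{s.proofs} proves Theorems \ref{t.main} and \ref{t.unif} and their corollaries. Section \ref{s.radius} determines the size of the radius.

\section{The Problem and the Main Results}\label{s.results}

\subsection{Setting up the problem}
The ENZ region is a nonempty bounded open set $A\subset\RR^2$ with Lipschitz boundary. The exterior $E$ is the unbounded component of $\RR^2\setminus\overline A$, and the dopant $D$ is the union of the bounded components. Thus $A=\Omega\setminus\overline D$ with $\Omega=\RR^2\setminus\overline E$. Neither $A$ nor $D$ is assumed connected unless we say so. The source $f$ belongs to $L^2(K)$, where $K\subset E$ is a compact set with nonempty interior. We call $k$ \emph{admissible} if $k\neq0$ and $0\le\arg k<\pi$. With $\e_\de=\de$ in $A$ and $\e_\de=1$ elsewhere, the problem is
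\begin{equation}\label{e.PDE}
-\nabla\cdot(\e_\de^{-1}\nabla u_\de)-k^2u_\de=f\ \text{ in }\RR^2,\qquad
\lim_{r\to\infty}\sqrt r\,(\partial_r-ik)u_\de=0 .
\end{equation}

\subsection{Notation and weak formulation}
Fix a disc $B=\{|x|<R\}$ containing $\overline\Omega\cup K$, and let $X=H^1(B)$. All pairings and forms are bilinear, with conjugates written explicitly. We identify a form on $X$ with an operator $X\to X'$. The symbol $\asymp$ denotes equality up to positive constant factors.

Let $\cD_k$ be the outgoing Dirichlet-to-Neumann map on $\partial B$. It multiplies $e^{\pm in\theta}$ by $d_n(k)=kH_n'(kR)/H_n(kR)$, where $H_n=H_n^{(1)}$ and $n\ge0$. We set $d_n(0)=-n/R$. We use the following standard properties of Hankel functions \cite[Chapter 10]{DLMF}.
\begin{enumerate}[(D1)]
\item $\cD_k:H^{1/2}\to H^{-1/2}$ is analytic in $k$ in a complex neighborhood of each admissible point, and $d_n(k)-d_n(0)$ is bounded in $n$.
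\item If $k>0$, then $\im d_n(k)>0$ for all $n$.
\item If $k>0$ and $n\ge1$, then $|d_n(k)-d_n(0)|=k|H_{n-1}(kR)/H_n(kR)|\le k$. Also $d_0(k)\sim1/(R\log k)$ as $k\to0^+$.
\end{enumerate}
Define the symmetric forms
\[
a(u,v)=\int_A\nabla u\cdot\nabla v,\qquad
b_k(u,v)=\int_{B\setminus A}\nabla u\cdot\nabla v-k^2\int_Buv-\int_{\partial B}(\cD_ku)\,v .
\]
Then \eqref{e.PDE} is equivalent to
\begin{equation}\label{e.weak}
(\de^{-1}a+b_k)\,u_\de=f\quad\text{in }X',
\end{equation}
with $u_\de$ continued outside $B$ as an outgoing wave. The set of ill-posed permittivities and its distance from the origin are
\[
\Sigma_k=\{\de\ne0:\ \de^{-1}a+b_k\text{ is not invertible}\},\qquad \rho(k)=\inf\{|\de|:\de\in\Sigma_k\}.
\]
Note that $1\notin\Sigma_k$, since $\de=1$ is free space.

Two elementary facts will be used throughout. First, let $p(u,v)=b_0(u,v)+\int_{B\setminus A}uv$. Then
\begin{equation}\label{e.p}
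a\text{ and }p\text{ are nonnegative},\quad a+p\text{ is coercive},\quad b_k-p\text{ is Hilbert--Schmidt}.
\end{equation}
The last claim follows from (D1), because the maps $X\to L^2(B)$ and $X\to L^2(\partial B)$ have singular values $O(n^{-1/2})$, so that those of $b_k-p$ are $O(n^{-1})$. Second, let
\[
V=\ker a=\{v\in X:\nabla v=0\text{ in }A\}.
\]
Subtracting the mean on each component of $A$, and using Poincar\'e's inequality and the extension theorem, we get
\begin{equation}\label{e.poinc}
\dist_X(u,V)^2\le C\,a(u,\overline u).
\end{equation}
Hence $a\phi=F$ is solvable, uniquely modulo $V$, whenever $F\in X'$ vanishes on $V$.

\subsection{Dark modes and their auxiliary functions}
The formal limit of \eqref{e.weak} as $\de\to0$ is
\begin{equation}\label{e.limit}
w\in V,\qquad b_k(w,v)=\int fv\quad\text{for all }v\in V.
\end{equation}
Let $N_k$ be the space of its solutions for $f=0$. We call the elements of $N_k$ \emph{dark modes}, and say that $k$ is \emph{dark} if $N_k\neq\{0\}$. By \eqref{e.p}, the restriction of $b_k$ to any closed subspace of $V$ that is invariant under conjugation is Fredholm of index zero. In particular $\dim N_k<\infty$.

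\begin{lemma}\label{l.dark}
An admissible $k$ can be dark only if $k>0$. Dark modes vanish in $E$, and $N_k$ has a real basis. If $A$ is connected, then
\[
N_k=\Big\{U\in H^1_0(D):\ -\Delta U=k^2U\text{ in }D,\ \int_DU=0\Big\},
\]
the functions being extended by zero.
\end{lemma}

\begin{proof}
Let $U\in N_k$. Its outgoing extension solves the Helmholtz equation in $E$. If $\im k>0$, then $0=b_k(U,\overline U)=\int_{\RR^2}(|\nabla U|^2-k^2|U|^2)$, and $U=0$ because $k^2\notin[0,\infty)$. If $k>0$, then $\im b_k(U,\overline U)=0$ and (D2) give $U=0$ on $\partial B$. So $U$ vanishes outside $B$, and hence in $E$ by analyticity. The boundary term in $b_k(U,\cdot)$ is then absent, so $\overline U\in N_k$.

If $A$ is connected, the constant value of $U$ on $A$ must be zero, so $U\in H^1_0(D)$. Testing with $H^1_0(D)$ gives the equation, and testing with $1$ gives $\int_DU=0$. The converse holds because on $D$ every $v\in V$ is a constant plus an element of $H^1_0(D)$.
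\end{proof}

Given an admissible $k_*$, let $U_1,\dots,U_m$ be a real $L^2$-orthonormal basis of $N_{k_*}$; we allow $m=0$. Since $b_{k_*}U_i$ vanishes on $V$, there are real functions $\phi_i\in X$, unique modulo $V$, such that
\begin{equation}\label{e.phi}
a(\phi_i,v)=b_{k_*}(U_i,v)\quad\text{for all }v\in X.
\end{equation}
For connected $A$, this says that $\phi_i$ is harmonic in $A$, with $\partial_\nu\phi_i=0$ on $\partial\Omega$ and $\partial_\nu\phi_i=-\partial_\nu U_i$ on $\partial D$. Set
\[
Q^0_{ij}=\int_A\nabla\phi_i\cdot\nabla\phi_j .
\]
This matrix is positive definite. Indeed, if $\sum\xi_i\phi_i\in V$, then $U=\sum\xi_iU_i$ satisfies $(a+b_{k_*})U=0$, and $U=0$ because $1\notin\Sigma_{k_*}$.

\subsection{A summary of the results}
Our main theorem places no restriction on the admissible wavenumber.

\begin{theorem}\label{t.main}
Let $k$ be admissible.
\begin{enumerate}[\rm(a)]
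\item We have $\rho(k)>0$, and $\de\mapsto u_\de\in H^1_{loc}(\RR^2)$ is complex analytic on $\CC\setminus\Sigma_k$, the origin included. In particular,
\begin{equation}\label{e.series}
u_\de=\sum_{j=0}^\infty\de^jv_j\qquad\text{for }|\de|<\rho(k).
\end{equation}
For each $\Lambda>1/\rho(k)$ and each bounded open set $O$, we have $\|v_j\|_{H^1(O)}\le C\Lambda^j\|f\|_{L^2}$ with $C$ independent of $j$ and $f$.
\item No point of $\Sigma_k$ is a removable singularity. Precisely, let $Z\subset\CC\setminus\{0\}$ be an open disc. Suppose that for all $f,g\in L^2(K)$ the function $\de\mapsto\int gu_\de$ agrees on $Z\setminus(\RR\cup\Sigma_k)$ with a function analytic in $Z$. Then $Z\cap\Sigma_k=\emptyset$.
\item For all $f$ outside a meagre subset of $L^2(K)$, the radius of convergence of \eqref{e.series} is exactly $\rho(k)$, even as a series in $L^2(K)$.
\end{enumerate}
\end{theorem}

Some sources must be excluded in (c): if $f=(\Delta+k^2)g$ with $g$ smooth and supported in $K$, then $u_\de$ does not depend on $\de$.

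At a dark frequency the limit problem \eqref{e.limit} has many solutions. The first corollary says that $u_\de$ selects the one with the smallest electric field in the ENZ region.

\begin{corollary}\label{c.select}
For a solution $w$ of \eqref{e.limit}, let $\phi[w]$ solve $a\phi[w]=f-b_kw$. Then $v_0$ is the unique solution of \eqref{e.limit} that minimizes $\int_A|\nabla\phi[w]|^2$. Moreover $\de^{-1}\nabla u_\de=\nabla\phi[v_0]+O(|\de|)$ in $L^2(A)$.
\end{corollary}

Next we let $\de$ and $k$ vary independently.

\begin{theorem}\label{t.unif}
Let $k_*$ be admissible, and write $\gamma=k_*^2-k^2$. On some bidisc $\{|\de|<\de_0,\ |k-k_*|<\de_0\}$ there are jointly analytic functions
\[
\cR(\de,k)\in\mathcal L(X',X),\qquad\Phi_1(\de,k),\dots,\Phi_m(\de,k)\in X,\qquad Q(\de,k)\in\CC^{m\times m},
\]
with $Q(0,k)=Q^0$, that have the following property. For $\de\neq0$, we have $\de\in\Sigma_k$ if and only if the matrix $M=\gamma I-\de Q(\de,k)$ is singular. When it is not,
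\begin{equation}\label{e.normal}
u_\de=\cR f-\de\sum_{i,j=1}^m(U_i-\de\Phi_i)\,(M^{-1})_{ij}\int f\Phi_j .
\end{equation}
In particular, if $k_*$ is not dark, then $u_\de=\cR f$ is jointly analytic near $(0,k_*)$.
\end{theorem}

\begin{remark}
Let $A$ be connected. A simple eigenvalue whose eigenfunction has nonzero mean is not dark. There the limits $\de\to0$ and $k\to k_*$ of the magnetic and electric fields can be taken in any manner, so the restriction $|\de|\ll|\gamma|$ of \cite[Section 5]{KV} is unnecessary. At a dark frequency the limit depends on the direction of approach. If $\gamma=\tau\de$ and $\tau$ is not an eigenvalue of $Q^0$, then
\[
u_\de\to\cR(0,k_*)f+\sum_{i,j}U_i\big((Q^0-\tau I)^{-1}\big)_{ij}\int f\Phi_j(0,k_*).
\]
The proof of Corollary \ref{c.passive} shows that the $\Phi_j(0,k_*)$ are linearly independent on $K$. So a generic source excites the dark modes with amplitude of order one, also at exact resonance ($\tau=0$). This corrects the heuristic suggestion in \cite[Section 5]{KV} that their coefficients can be set to zero.
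\end{remark}

For an interval $J$ of wavenumbers, the worst error of the ENZ approximation outside the dopant is
\[
\cE_J(\de)=\sup_{k\in J}\ \sup_{\|f\|_{L^2(K)}\le1}\|u_\de-v_0\|_{H^1(B\setminus\overline D)} .
\]

\begin{corollary}\label{c.passive}
Let $A$ be connected, and let $J=[k_1,k_2]$, where $0<k_1<k_2$ are not dark. For all sufficiently small $\de\ne0$ with $\im\de\ge0$, the problem is well-posed for every $k\in J$, and
\[
\cE_J(\de)\asymp
\begin{cases}
|\de|&\text{if $J$ contains no dark frequency},\\[3pt]
\dfrac{|\de|^2}{\im\de+|\de|^2}&\text{otherwise}.
\end{cases}
\]
\end{corollary}

The last theorem involves two geometric constants. Let $\mu_1$ be the smallest positive Neumann eigenvalue of $-\Delta$ in $A$. Let $\Lambda_0\in(0,\infty)$ be the least constant such that for every $\phi\in H^1(A)$ there is $u\in H^1_{loc}(\RR^2)$ with
\[
\nabla u=\nabla\phi\ \text{ in }A,\qquad\int_{\RR^2\setminus A}|\nabla u|^2\le\Lambda_0\int_A|\nabla\phi|^2 .
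\]

\begin{theorem}\label{t.radius}
The radius $\rho(k)$ behaves as follows.
\begin{enumerate}[\rm(a)]
\item It is bounded away from zero near every admissible $k_*$ that is not dark. If $k_*$ is dark and $q_{\max}$ is the largest eigenvalue of $Q^0$, then
\[
\rho(k)=\frac{|k^2-k_*^2|}{q_{\max}}+O(|k-k_*|^2)\qquad\text{as }k\to k_*,\ k\ne k_*.
\]
\item As $k\to0^+$, we have $\rho(k)=1/\Lambda_0+O(k)$.
\item There is $C=C(A)$ such that for all $\kappa\ge2$ and $0<\eta\le1$,
\begin{equation}\label{e.high}
\big|\{k\in[\kappa,2\kappa]:\ |k^2\rho(k)-\mu_1|>\eta\}\big|\le\frac{C\log\kappa}{\eta},
\end{equation}
where $|\cdot|$ is outer Lebesgue measure. In particular, $k^2\rho(k)\to\mu_1$ as $k\to\infty$ outside a set of density zero.
\item The logarithm in \eqref{e.high} is sharp. If $D$ and $\Omega$ are concentric discs, then for large $\kappa$ we have $k^2\rho(k)\le\mu_1/2$ on a subset of $[\kappa,2\kappa]$ of measure at least $c\log\kappa$.
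\end{enumerate}
\end{theorem}

\subsection{Main ideas of the proofs}
We never solve a Dirichlet problem in the dopant near a resonance. Instead we invert $b_k$ on the whole space $V$, which couples the dopant to the radiating exterior. Only the dark modes obstruct this. An exterior source drives them with strength $O(\de)$, while the ENZ region shifts their eigenvalues by $-\de Q^0$ to first order. At resonance the two factors of $\de$ cancel, and this gives analyticity.

Optimality of the radius is more delicate, because on a Lipschitz domain $\Sigma_k$ can contain intervals of essential spectrum. Unique continuation shows that exterior sources generate a dense set of data. Levinson's theorem then turns analytic continuation on this dense set into a bound on the resolvent.

At high frequency, the ENZ region sees its complement through a Dirichlet-to-Neumann form. A weak $L^1$ estimate shows that this form is $o(k^2)$ for most $k$, and what remains is the Neumann problem in $A$.

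\section{Operator Theoretic Tools}\label{s.tools}

Fix an admissible $k$. It is convenient to use the variable $z=1/\de$, and to write
\[
T(z)=za+b_k,\qquad\cG(z)=T(z)^{-1}.
\]

\subsection{Meromorphy and growth of the inverse}

\begin{lemma}\label{l.mero}
There is $c>0$ such that $\cG$ is meromorphic on $\CC\setminus(\{0\}\cup(-\infty,-c])$.
\end{lemma}

\begin{proof}
For $z\notin(-\infty,0]$, the form $za+p$ is invertible by \eqref{e.p} and the Lax--Milgram lemma. Next write $X=H^1_0(A)\oplus X_h$, where $X_h$ consists of the functions that are harmonic in $A$. The form $za+p$ is block diagonal for this splitting, and equals $za$ on $H^1_0(A)$. On $X_h$ the form $p$ is coercive, since there $\|u\|_{H^1(A)}\le C\|u\|_{H^1(B\setminus\overline A)}$. So $za+p$ is also invertible for $0<|z|<c$. Since $b_k-p$ is compact and $T(1)$ is invertible, the analytic Fredholm theorem applies.
\end{proof}

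\begin{lemma}\label{l.growth}
Let $z_0<0$, and suppose that $T(z)$ is invertible for all nonreal $z$ with $|z-z_0|<4\epsilon$. Then
\[
\|\cG(x+iy)\|\le\exp(C|y|^{-3})\qquad\text{for }|x-z_0|\le\epsilon,\ 0<|y|\le\epsilon .
\]
\end{lemma}

\begin{proof}
For bounded $z$ and $\alpha,\beta\ge0$ we have $|z\alpha+\beta|\ge c|\im z|(\alpha+\beta)$. Hence $\|(za+p)^{-1}\|\le C/|\im z|$, and
\[
T(z)=(za+p)(I+\mathcal C(z)),\qquad\|\mathcal C(z)\|_{\HS}\le C/|\im z| .
\]
The regularized determinant $g(z)=\det_2(I+\mathcal C(z))$ is analytic and has no zeros in the two open half discs. Carleman's inequalities \cite[Section XI.6]{DS} bound both $|g|$ and $|g|\,\|(I+\mathcal C)^{-1}\|$ by $\exp(C(1+\|\mathcal C\|_{\HS}^2))$. It remains to bound $|g|$ from below.

Let $y>0$; the other case is symmetric. On the disc of radius $\epsilon$ centered at $x+i(\epsilon+y/2)$ we have $\im z\ge y/2$. So $h=Cy^{-2}-\log|g|$ is harmonic and nonnegative there, for a suitable $C$. The center lies in a fixed compact subset of the upper half disc, so $h\le C'y^{-2}$ at the center. The point $x+iy$ is at distance $y/2$ from the boundary of the disc, and Harnack's inequality gives $h(x+iy)\le C''y^{-3}$.
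\end{proof}

We will combine this bound with \emph{Levinson's theorem} \cite[Section VII.D.7]{Koosis}. It states that if $\mathcal M$ is decreasing and $\int_0^\epsilon\log^+\log^+\mathcal M(y)\,dy<\infty$, then the functions $F$ that are analytic in the square $\{|x-z_0|<\epsilon,\ |y|<\epsilon\}$ and satisfy $|F(x+iy)|\le\mathcal M(|y|)$ are uniformly bounded on each compact subset of the square.

\subsection{Unique continuation for a sequence of correctors}

\begin{lemma}\label{l.ucp}
Let $(w_j)_{j\in\ZZ}\subset X$ satisfy $\|w_j\|\le C^{|j|+1}$ and $aw_j+b_kw_{j+1}=0$ for all $j$. If every $w_j$ vanishes on $K$, then every $w_j$ is zero.
\end{lemma}

\begin{proof}
Call the finitely many components of $A$ and of $B\setminus\overline A$ cells. Each $w_j$ solves the Helmholtz equation in the cell $E\cap B$, and so vanishes there. Since $B$ is connected, it suffices to show that if all $w_j$ vanish on a cell $\omega'$, then they vanish on any adjacent cell $\omega$.

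Let $O$ be a small disc about a common boundary point that meets no other cell. Test the equation with $C_c^\infty(\omega\cup O)$. If $\omega\subset A$, we get $-\Delta w_j=k^2w_{j+1}$ in $\omega\cup O$ for all $j$. Otherwise we get $-\Delta w_j=k^2w_j$ there. In both cases $\|\Delta^nw_j\|_{L^2(\omega\cup O)}$ grows at most exponentially in $n$. Therefore
\[
\sum_{n\ge0}\frac{t^{2n}}{(2n)!}(-\Delta)^nw_j(x)
\]
converges in $L^2_{loc}$ to a harmonic function of $(x,t)\in(\omega\cup O)\times\RR$. It vanishes for $x\in O\cap\omega'$, and hence identically. Now take $t=0$.
\end{proof}

\subsection{Stability of the largest singular point}

\begin{lemma}\label{l.pert}
Let $T_0(z)$ be an affine family of bounded operators between Hilbert spaces. Suppose that the set $\sigma_0$ where it is not invertible is nonempty and bounded, and that
\[
\|T_0(z)^{-1}\|\le C_0\big(1+\dist(z,\sigma_0)^{-1}\big).
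\]
For a bounded operator $e$, let $r(e)=\sup\{|z|:T_0(z)+e\text{ is not invertible}\}$. Then $r(e)\le r(0)+C\|e\|$ for small $\|e\|$. If some isolated point $z_0$ of $\sigma_0$ has modulus $r(0)$, then also $r(e)\ge r(0)-C\|e\|$.
\end{lemma}

\begin{proof}
Fix $C\ge4C_0$, and let $0<\eta=\|e\|\le1/C$. If $\dist(z,\sigma_0)\ge C\eta$, then $\|T_0(z)^{-1}\|\le2C_0/(C\eta)$. By the Neumann series, $T_0(z)+e$ is then invertible, and the two inverses differ by at most $8C_0^2/(C^2\eta)$. This proves the upper bound.

At $z_0$, the function $T_0^{-1}$ has a simple pole with nonzero residue. Suppose that $\eta$ is small and that $T_0+e$ is invertible throughout $|z-z_0|\le C\eta$. Integrating the difference of the inverses over the boundary circle bounds the norm of the residue by $8C_0^2/C$. This is false if $C$ was chosen large enough.
\end{proof}

\section{Proofs of the Main Theorems and their Corollaries}\label{s.proofs}

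We begin with the uniform formula, since Theorem \ref{t.main}(a) follows from it.

\begin{proof}[Proof of Theorem \ref{t.unif}]
\textbf{1.} We first split the space. Let
\[
Y=\Big\{y\in X:\int_ByU_i=0\text{ for all }i\Big\},\qquad V_1=V\cap Y,
\]
and let $W$ be the orthogonal complement of $V_1$ in $Y$. These spaces are invariant under conjugation, and
\[
X=N_{k_*}\oplus Y,\qquad V=N_{k_*}\oplus V_1,\qquad X=V\oplus W .
\]
By \eqref{e.poinc}, $a$ is coercive on $W$. The Fredholm operator $b_{k_*}:V_1\to V_1'$ is invertible. Indeed, an element of its kernel is also $b_{k_*}$-orthogonal to $N_{k_*}$, so it lies in $N_{k_*}\cap V_1=\{0\}$.

We choose the $\phi_i$ in $W$, and put $\ell_i=b_{k_*}U_i=a\phi_i$. These functionals vanish on $V$. Since $U_i$ vanishes near $\partial B$,
\begin{equation}\label{e.bU}
b_k(U_i,v)=\ell_i(v)+\gamma\int_BU_iv\qquad\text{for all }v\in X.
\end{equation}

\textbf{2.} Next we solve the problem on $Y$. Define $\widetilde T(\de,k):Y\to Y'$ and $J_\de:X'\to Y'$ by
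\[
\langle\widetilde Ty,v+w\rangle=b_k(y,v)+a(y,w)+\de\,b_k(y,w),\qquad\langle J_\de F,v+w\rangle=F(v)+\de F(w),
\]
for $v\in V_1$ and $w\in W$. The operator $\widetilde T(0,k_*)$ is block triangular, and its diagonal blocks are invertible by Step 1. So $\widetilde T^{-1}$ is analytic on a bidisc about $(0,k_*)$. Put
\[
\cR=\widetilde T^{-1}J_\de,\qquad\Phi_j=\widetilde T^{-1}(\ell_j|_Y),\qquad Q_{ij}=\ell_i(\Phi_j).
\]
For $\de\ne0$, the function $y=\cR F$ is the unique element of $Y$ such that $(\de^{-1}a+b_k)y=F$ on $Y$. In particular $\cR$ is symmetric. Also $\cR\ell_j=\de\Phi_j$, because $\ell_j$ vanishes on $V_1$.

Testing the equation for $\Phi_j$ with $\phi_i\in W$ gives
\begin{equation}\label{e.Q}
Q=Q^0-\de Q^1,\qquad Q^1_{ij}(\de,k)=b_k(\Phi_j,\phi_i).
\end{equation}
At $\de=0$ the same equation says that
\begin{equation}\label{e.Phi0}
\Phi_j(0,k)-\phi_j\in V_1,\qquad b_k(\Phi_j(0,k),v)=0\quad\text{for all }v\in V_1 .
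\end{equation}

\textbf{3.} It remains to solve for the dark modes. Let $\de\neq0$ and $F\in X'$, and write $u=y+\sum\xi_jU_j$ with $y\in Y$. By \eqref{e.bU}, the equation $(\de^{-1}a+b_k)u=F$ holds on $Y$ if and only if $y=\cR F-\de\sum\xi_j\Phi_j$. It holds on $N_{k_*}$ if and only if $\ell_i(y)+\gamma\xi_i=F(U_i)$ for all $i$. By symmetry, $\ell_i(\cR F)=\de F(\Phi_i)$. So the equation reduces to
\[
(M\xi)_i=F(U_i)-\de F(\Phi_i),\qquad i=1,\dots,m .
\]
Thus $\de^{-1}a+b_k$ is invertible exactly when $M$ is. For $F=f$ we have $F(U_i)=0$ by Lemma \ref{l.dark}, and \eqref{e.normal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
\textbf{1.} We prove (a). Apply Theorem \ref{t.unif} with $k_*=k$, so that $M=-\de Q$. Since $Q^0$ is invertible, small $\de\ne0$ do not belong to $\Sigma_k$, and
\[
u_\de=\cR f+\sum_{i,j}(U_i-\de\Phi_i)(Q^{-1})_{ij}\int f\Phi_j .
\]
Hence the solution operator $L^2(K)\to X$ is analytic at $\de=0$. At the other points of $\CC\setminus\Sigma_k$ it is analytic because inversion is. The bounds on $v_j$ are Cauchy's estimates, combined with the boundedness of the outgoing extension $X\to H^1(O)$.

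\smallskip
\textbf{2.} We start the proof of (b), working in the variable $z$. Let $\sigma=\{z\neq0:1/z\in\Sigma_k\}$, which is bounded by (a). Fix $z_0$ with $1/z_0\in Z$; we must show that $z_0\notin\sigma$. By Lemma \ref{l.mero}, there is an annulus $\{r_0<|z|<r_1\}$ containing $z_0$, with $r_0>0$, whose oriented boundary $\Gamma$ avoids $\sigma$. Fix a disc $Z'$ about $z_0$ inside the annulus, with $1/z\in Z$ for $z\in Z'$. Call a function \emph{extendable} if it agrees on $Z'\setminus(\RR\cup\sigma)$ with a function analytic in $Z'$. By hypothesis, $\langle g,\cG(z)f\rangle$ is extendable for all $f,g\in L^2(K)$.

For $j\in\ZZ$ define symmetric operators $X'\to X$ by
\[
S_j=\frac1{2\pi i}\oint_\Gamma\zeta^j\cG(\zeta)\,d\zeta .
\]
Then $\|S_j\|\le C^{|j|+1}$. Since $\oint_\Gamma\zeta^jd\zeta=0$ for every $j$,
\begin{equation}\label{e.Sj}
aS_{j+1}+b_kS_j=0 .
\end{equation}
The resolvent identity $\cG(z)-\cG(\zeta)=(\zeta-z)\cG(z)a\cG(\zeta)$ gives, for $z\in Z'\setminus\sigma$,
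\begin{equation}\label{e.GS}
\cG(z)aS_j=z^j\cG(z)-\frac1{2\pi i}\oint_\Gamma\frac{\zeta^j\cG(\zeta)}{\zeta-z}\,d\zeta ,
\end{equation}
and the last term is analytic in $Z'$.

Let $\cF\subset X'$ be the span of the range of $I-aS_0$ and of the elements $aS_jf$, with $j\in\ZZ$ and $f\in L^2(K)$. By \eqref{e.GS}, $\cG(z)(I-aS_0)$ is extendable. By \eqref{e.GS} and symmetry, $\langle aS_ig,\cG(z)aS_jf\rangle$ differs from $z^{i+j}\langle g,\cG(z)f\rangle$ by an analytic function. We conclude that
\begin{equation}\label{e.ext}
\langle F',\cG(z)F\rangle\text{ is extendable for all }F,F'\in\cF .
\end{equation}

\textbf{3.} We claim that $\cF$ is dense in $X'$. Suppose that every element of $\cF$ vanishes at $w\in X$. Then $\int f\,S_jaw=0$ for all $f$ and $j$, so the functions $w_j=S_{-j}aw$ vanish on $K$. By \eqref{e.Sj} they satisfy the hypotheses of Lemma \ref{l.ucp}, and so $S_0aw=0$. Since the range of $I-aS_0$ also annihilates $w$, we have $w=S_0aw=0$.

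\smallskip
\textbf{4.} We finish the proof of (b). By \eqref{e.ext} and density, the meromorphic function $\cG$ has no poles in $Z'\setminus(-\infty,0]$. So $T(z)$ is invertible there, and we may assume that $z_0<0$. For $F,F'\in\cF$ of norm at most one, Lemma \ref{l.growth} bounds the analytic extension of $\langle F',\cG(z)F\rangle$ by $\exp(C|\im z|^{-3})$ on a square centered at $z_0$. By Levinson's theorem, these functions are bounded near $z_0$, uniformly in $F$ and $F'$. By density, $\|\cG(z_0+iy)\|$ stays bounded as $y\to0^+$. A Neumann series now shows that $T(z_0)$ is invertible.

\smallskip
\textbf{5.} We prove (c). We may assume that $\rho=\rho(k)$ is finite. A source whose series has radius larger than $\rho$ in $L^2(K)$ belongs to one of the closed sets
\[
\{f:\ \|v_j\|_{L^2(K)}\le n(\rho+1/n)^{-j}\text{ for all }j\},\qquad n=1,2,\dots
\]
Suppose that one of them has an interior point. By linearity, the series then converges in $L^2(K)$ for $|\de|<\rho+1/n$ and every $f$. By Lemma \ref{l.mero} and the identity theorem, its sum equals $u_\de$ at the points of this disc outside $(-\infty,0]\cup\Sigma_k$. This contradicts (b), because $\Sigma_k$ contains a point of modulus $\rho$. So all these sets are nowhere dense.
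\end{proof}

\begin{proof}[Proof of Corollary \ref{c.select}]
Inserting \eqref{e.series} into \eqref{e.weak} gives
\begin{equation}\label{e.hier}
av_0=0,\qquad av_1+b_kv_0=f,\qquad av_2+b_kv_1=0 .
\end{equation}
So $v_0$ solves \eqref{e.limit} and $\phi[v_0]=v_1$ modulo $V$, which proves the last assertion. Take $k_*=k$. Testing the third equation with $U_i$ and using \eqref{e.phi} gives $a(\phi_i,v_1)=0$. Every solution of \eqref{e.limit} has the form $w=v_0+\sum\xi_iU_i$, and then $\phi[w]=v_1-\sum\xi_i\phi_i$. Since the $\phi_i$ are real,
\[
\int_A|\nabla\phi[w]|^2=\int_A|\nabla v_1|^2+\overline\xi\cdot Q^0\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.passive}]
Write $s=\im\de+|\de|^2$, so that $|\de|\le2|\de|^2/s$ for $|\de|\le 1$. Fix $k_*\in J$. By Lemma \ref{l.dark}, the $U_i$ vanish outside $D$. So \eqref{e.normal} shows that $v_0=\cR(0,k)f$ outside $D$ for all $k$ near $k_*$, including $k=k_*$. Hence
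\begin{equation}\label{e.err}
u_\de-v_0=\de^2\sum_{i,j}\Phi_i(M^{-1})_{ij}\int f\Phi_j+O(|\de|\,\|f\|_{L^2})\quad\text{in }H^1(B\setminus\overline D),
\end{equation}
uniformly for $k$ near $k_*$.

\smallskip
\textbf{1.} We show that every dark mode radiates at first order in $\de$. Let $k_*$ be dark and $\xi\in\CC^m\setminus\{0\}$, and put $\Phi=\sum\xi_i\Phi_i(0,k_*)$ and $\phi=\sum\xi_i\phi_i$. By \eqref{e.Phi0}, $\Phi$ is an outgoing solution of the Helmholtz equation in $E$. Suppose that it vanishes on $K$ or on $\partial B$. Then it vanishes in $E$. By \eqref{e.phi}, $a(\Phi,v)=a(\phi,v)=0$ for $v\in C_c^\infty(B\setminus\overline D)$. So $\Phi$ is harmonic in the connected set $B\setminus\overline D$, and therefore vanishes in $A$. This contradicts $a(\Phi,\overline\Phi)=\overline\xi\cdot Q^0\xi>0$.

Thus the $\Phi_i(0,k_*)$ are linearly independent on $K$. Moreover $\overline\Phi-\overline\phi\in V_1$, so \eqref{e.Q}, \eqref{e.Phi0} and (D2) give
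\[
\im\big(\overline\xi\cdot Q^1(0,k_*)\xi\big)=\im b_{k_*}(\Phi,\overline\phi)=\im b_{k_*}(\Phi,\overline\Phi)<0 .
\]

\textbf{2.} We prove the upper bounds. We have $M=\gamma I-\de Q^0+\de^2Q^1$ and $\de^2=|\de|^2+2i\de\im\de$. For real $k$ near a dark $k_*$ and small $\de$ with $\im\de\ge0$, Step 1 and continuity give
\[
-\im(\overline\xi\cdot M\xi)\ge\big(c\im\de+c|\de|^2-C|\de|\im\de\big)|\xi|^2\ge c's|\xi|^2 .
\]
So $M$ is invertible and $\|M^{-1}\|\le C/s$. Now cover $J$ by finitely many neighborhoods on which \eqref{e.err} holds.

\smallskip
\textbf{3.} We show that $\cE_J(\de)\ge c|\de|$ in all cases. Choose $k\in J$ such that $k^2$ is not a Dirichlet eigenvalue of $D$. By \eqref{e.hier}, $-\Delta v_1=k^2v_0$ in $A$. So it suffices to find $f$ with $\int_Av_0\neq0$. Let $w\in V$ solve $b_k(w,v)=\int_Av$ for all $v\in V$; then $\int_Av_0=\int fw$. If $w$ vanished on $K$, it would vanish in $E$, then in $A$, and then in $D$ by the choice of $k$. This is impossible, since $b_k(w,1)=|A|$.

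\smallskip
\textbf{4.} Finally let $k_*\in J$ be dark, and let $Q^0\xi=q\xi$ with $|\xi|=1$. For small $\de$, choose $k\in J$ so that $\gamma=q\re\de$. Then $|M\xi|\le Cs$, so $\|M^{-1}\|\ge c/s$. By Step 1, the map $\CC^m\to L^2(K)$ defined by the $\Phi_i$ is bounded below, uniformly near $(0,k_*)$. Its transpose $f\mapsto(\int f\Phi_j)_j$ therefore has a uniformly bounded right inverse. Now \eqref{e.err} gives $\cE_J(\de)\ge c|\de|^2/s-C|\de|$. Combining this with Step 3, we obtain $\cE_J(\de)\ge c'|\de|^2/s$.
\end{proof}

\section{How Large is the Disc of Convergence?}\label{s.radius}

We prove the four parts of Theorem \ref{t.radius} in turn.

\begin{proof}[Proof of Theorem \ref{t.radius}(a)]
The first assertion is contained in Theorem \ref{t.unif}. Let $k_*$ be dark and $\gamma\ne0$. A small $\de$ belongs to $\Sigma_k$ exactly when $\gamma/\de$ is an eigenvalue of $Q=Q^0+O(|\de|)$. Since $Q^0$ is real and symmetric, this forces $|\gamma/\de-q|\le C|\de|$ for some eigenvalue $q>0$ of $Q^0$. After decreasing $\de_0$, it follows that $\de=\gamma/q+O(|\gamma|^2)$.

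Conversely, as $k\to k_*$, the functions $t\mapsto\det(I-tQ(t\gamma,k))$ converge locally uniformly to $\det(I-tQ^0)$. By Hurwitz's theorem they have a zero $t$ that tends to $1/q_{\max}$, and then $t\gamma\in\Sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.radius}(b)]
Write $X=\CC\oplus X_0$, where $X_0=\{u:\int_{\partial B}u=0\}$. By (D3), $|b_k(1,1)|\asymp1/|\log k|$, and $b_k-b_0=O(k)$ on $X_0$. Also $b_k(1,v)=-k^2\int_Bv$ for $v\in X_0$. Eliminating the constant, we find that $T(z)$ is invertible if and only if $za+b_0+e_k$ is invertible on $X_0$. Here $e_k$ is compact, independent of $z$, and of norm $O(k)$.

Give $X_0$ the equivalent inner product $(a+b_0)(u,\overline v)$. The squared norm of $u$ is then the least Dirichlet energy of an extension of $u$ to $\RR^2$. The form $a$ is represented by a selfadjoint operator $0\le S\le I$ with kernel $V\cap X_0$. Among the functions with a given gradient in $A$, the one of least norm is orthogonal to $\ker S$. So the bottom of the nonzero spectrum of $S$ is $s_0=1/(1+\Lambda_0)$.

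The pencil $za+b_0$ is represented by $I+(z-1)S$. Its singular points are $1-1/s$, for nonzero $s$ in the spectrum of $S$, and the one of largest modulus is $-\Lambda_0$. Since $|1+(z-1)s|\ge s_0|z-(1-1/s)|$ for $s\ge s_0$, Lemma \ref{l.pert} applies. It gives $1/\rho(k)\le\Lambda_0+Ck$, and also the matching lower bound if $s_0$ is isolated in the spectrum. If $s_0$ is not isolated, then $-\Lambda_0a+b_0$ is not Fredholm. Neither is its compact perturbation by $e_k$, so $1/\rho(k)\ge\Lambda_0$.
\end{proof}

For part (c) we use the following weak $L^1$ bound \cite[Lemma 3.1]{AENSS}. Let $L$ be selfadjoint, and let $P$ be a Hilbert--Schmidt operator into the space on which $L$ acts. Then the boundary value $P^*(L-\lambda-i0)^{-1}P$ exists in Hilbert--Schmidt norm for almost every real $\lambda$, and
\begin{equation}\label{e.weakL1}
\big|\{\lambda\in\RR:\ \|P^*(L-\lambda-i0)^{-1}P\|_{\HS}>t\}\big|\le C\|P\|_{\HS}^2/t
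\end{equation}
for all $t>0$, with a universal constant $C$.

\begin{proof}[Proof of Theorem \ref{t.radius}(c)]
\textbf{1.} We reduce the problem to $A$. Let $k$ be admissible, with $k^2$ not a Dirichlet eigenvalue of $D$. On the subspace $\{u\in X:u=0\text{ in }A\}$ the form $a$ vanishes, and $b_k$ is invertible by the argument of Lemma \ref{l.dark}. Eliminating this subspace, we see that $T(k^2\zeta)$ is invertible if and only if
\begin{equation}\label{e.red}
\zeta a(\phi,\psi)-\int_A\phi\psi+k^{-2}\cN_k(\phi,\psi)
\end{equation}
is invertible on $H^1(A)$. Here $\cN_k$ is the Dirichlet-to-Neumann form of $G=D\cup E$, which depends continuously on such $k$. For $\im k>0$ it is given by
\[
\cN_k(\phi,\psi)=\int_G(\nabla w\cdot\nabla\widetilde\psi-k^2w\widetilde\psi),
\]
where $w\in H^1(G)$ solves the Helmholtz equation with $w=\phi$ on $\partial A$, and $\widetilde\psi\in H^1(G)$ is any function equal to $\psi$ on $\partial A$.

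Without its last term, \eqref{e.red} is diagonal in the Neumann eigenbasis of $H^1(A)$, with entries $(\zeta\mu-1)/(1+\mu)$, where $\mu$ runs over the Neumann eigenvalues. Its singular points are $0$ and the reciprocals of the positive eigenvalues, and it satisfies the hypotheses of Lemma \ref{l.pert} with $z_0=1/\mu_1$. So there is $c_0>0$ such that, for $k>0$ and $0<\eta\le1$,
\begin{equation}\label{e.suff}
k^{-2}\|\cN_k\|\le c_0\eta\quad\Longrightarrow\quad|k^2\rho(k)-\mu_1|\le\eta .
\end{equation}

\textbf{2.} We express $\cN_k$ through the Dirichlet Laplacian $L\ge0$ of $G$. Let $P_\kappa\phi\in H^1(G)$ solve $\Delta w=\kappa^2w$ with $w=\phi$ on $\partial A$, and regard $P=P_\kappa$ as an operator $H^1(A)\to L^2(G)$. For $\im k>0$, the Helmholtz solution is $w=P\phi+(k^2+\kappa^2)(L-k^2)^{-1}P\phi$. Taking $\widetilde\psi=P\psi$ gives
\begin{equation}\label{e.krein}
\cN_k=\cN_{i\kappa}-(k^2+\kappa^2)P^*P-(k^2+\kappa^2)^2P^*(L-k^2)^{-1}P .
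\end{equation}
By continuity this holds for almost every $k>0$, with the boundary value in the last term.

Let $d(x)=\dist(x,A)$. The function $P\phi$ minimizes $\int_G(|\nabla w|^2+\kappa^2|w|^2)$ for its boundary values, and the minimum is $\cN_{i\kappa}(\phi,\overline\phi)$. Compare it with $(1-\kappa d)_+\widetilde\phi$, where $\widetilde\phi\in H^1(\RR^2)$ is a Sobolev extension of $\phi$. Since $\partial A$ is Lipschitz, $\int_{\{0<d<1/\kappa\}}|\widetilde\phi|^2\le C\kappa^{-1}\|\phi\|^2_{H^1(A)}$. Hence
\begin{equation}\label{e.Pnorm}
\|\cN_{i\kappa}\|+\kappa^2\|P\|^2\le C\kappa .
\end{equation}

\textbf{3.} We claim that
\begin{equation}\label{e.PHS}
\|P\|_{\HS}^2\le C\kappa^{-1}\log\kappa .
\end{equation}
Let $\phi$ be real with $\|\phi\|_{H^1(A)}\le1$. Let $h$ equal $|\phi|$ in $A$ and $P_1|\phi|$ in $G$, so that $\|h\|_{H^1(\RR^2)}\le C$. In $G$, the function $h$ is a nonnegative supersolution for $-\Delta+\kappa^2$. So $|P\phi|\le h$ by the weak maximum principle.

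For $x\in G$ and $r=d(x)/2$, the mean of $P\phi$ over the circle of radius $r$ about $x$ is $I_0(\kappa r)P\phi(x)$, where $I_0$ is the modified Bessel function. By the Fourier transform, the square of the mean of $h$ over this circle is at most
\[
C\|h\|_{H^1}^2\int_{\RR^2}\frac{J_0(r|\xi|)^2}{1+|\xi|^2}\,d\xi\le C\log(2+1/r).
\]
Since $I_0(t)\ge ce^{t/2}$, taking the supremum over $\phi$ gives
\[
\sum_n|Pe_n(x)|^2\le C\log\big(2+1/d(x)\big)\,e^{-\kappa d(x)/2}
\]
for any real orthonormal basis $(e_n)$ of $H^1(A)$. The right side is decreasing in $d(x)$, and $|\{x\in G:d(x)<t\}|\le C(t+t^2)$. Integration over $G$ yields \eqref{e.PHS}.

\smallskip
\textbf{4.} By \eqref{e.krein} and \eqref{e.Pnorm}, for almost every $k\in[\kappa,2\kappa]$,
\[
k^{-2}\|\cN_k\|\le C_1\kappa^{-1}+C_1\kappa^2\|P^*(L-k^2-i0)^{-1}P\| .
\]
We may assume that $C_1\kappa^{-1}\le c_0\eta/2$, since otherwise \eqref{e.high} is trivial. By \eqref{e.weakL1} and \eqref{e.PHS}, the second term exceeds $c_0\eta/2$ only for $k^2$ in a set of measure at most $C\eta^{-1}\kappa\log\kappa$. The corresponding set of $k\in[\kappa,2\kappa]$ has measure at most $C\eta^{-1}\log\kappa$. Together with \eqref{e.suff}, this proves \eqref{e.high}. The last assertion follows by taking $\kappa=2^n$ and $\eta=\kappa^{-1/2}$.
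\end{proof}

\begin{proof}[Proof of Theorem \ref{t.radius}(d)]
By scaling, we may take $D$ to be the unit disc. Let $k\in[\kappa,2\kappa]$ be nonresonant and $1\le n\le\kappa^{1/5}$. Restrict \eqref{e.red} to the invariant subspace of functions $\varphi(r)\cos n\theta$, with the inner product given by $a$. It takes the form $\zeta I+\Pi+e$, where $\Pi$ is the contribution of the dopant. By Poincar\'e's inequality and (D3), applied on $\partial\Omega$, we have $\|e\|\le C_0$ uniformly in $n$ and $k$. The operator $\Pi$ is selfadjoint of rank one. Testing with $r^{-n}\cos n\theta$ shows that
\[
\|\Pi\|\ge\frac1{nk}\left|\frac{J_n'(k)}{J_n(k)}\right| .
\]
If $\|\Pi\|>2C_0+2/\mu_1$, the nonzero eigenvalue of $\Pi$ moves by at most $C_0$ under the perturbation $e$. So there is a singular point with $|\zeta|\ge2/\mu_1$, and $k^2\rho(k)\le\mu_1/2$.

Bessel's equation has bounded coefficients in our range. Hence $|J_n'(k)/J_n(k)|\ge1/(2|k-x|)$ when $k$ is within a fixed small distance of a zero $x$ of $J_n$. It follows that $k^2\rho(k)\le\mu_1/2$ for almost every $k\in[\kappa,2\kappa]$ with $|k-x|\le c/(n\kappa)$, if $c$ is small.

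It remains to check that these intervals are disjoint. Hankel's expansion with its error bound \cite[Section 10.17]{DLMF} reads
\[
H_n(x)=\sqrt{\frac2{\pi x}}\,e^{i(x-n\pi/2-\pi/4)}\Big(1+i\,\frac{4n^2-1}{8x}+O(n^4x^{-2})\Big),\qquad1\le n^2\le x .
\]
So each $J_n$ has at least $c\kappa$ zeros $x$ in $[\kappa,2\kappa]$, and for each of them $x+(4n^2-1)/(8x)$ is within $O(\kappa^{-6/5})$ of $\frac\pi4+\frac\pi2\ZZ$. The shifts $(4n^2-1)/(8x)$ are $o(1)$, and for distinct $n$ they differ by at least $3/(2x)$. Hence zeros of distinct $J_n$ are at least $1/(2\kappa)$ apart when $\kappa$ is large. Zeros of the same $J_n$ are at least $\pi$ apart, by Sturm comparison. The intervals are therefore disjoint for small $c$, and their total length is at least $c'\sum_{n\le\kappa^{1/5}}1/n\ge c''\log\kappa$.
\end{proof}

\end{document}
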